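# Sharp stability and optimal reconstruction in three-dimensional fixed-energy inverse scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compactly supported real potential be bounded in $H^m(\mathbb R^3)$, $m\ge0$, and let its fixed-energy scattering amplitude be known with error $\delta$. Put $N=|\ln\delta|/\ln|\ln\delta|$. We prove that the best possible recovery error has exact order $N^{-2m-2}$ for the Fourier transform on a fixed ball. In $H^s$, $s\le m$, it has exact order $N^{-\min(m-s,\,2m+2)}$. An explicit iteration attains these rates. On the class considered by Ramm, the true rate is the fourth power of his stability bound.

## 1. Results

Let $q$ be real and supported in $\overline B_a=\{|x|\le a\}\subset\mathbb R^3$. Its scattering amplitude $A_q$ is defined by
$$(-\Delta-1+q)u=0,\qquad u(x,\alpha)=e^{i\alpha\cdot x}+\frac{e^{i|x|}}{|x|}A_q\Big(\frac x{|x|},\alpha\Big)+o(|x|^{-1}),\qquad \alpha\in S^2 .$$
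Write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_{L^2}$. For $a,M>0$ and real $m\ge0$, let
$$\mathcal Q=\{q\text{ real}:\ \operatorname{supp}q\subset\overline B_a,\ \|q\|_{H^m}\le M\},\qquad N=N(\delta)=\frac{|\ln\delta|}{\ln|\ln\delta|}.$$
For functions on $S^2\times S^2$, $\|\cdot\|_2$ is the $L^2$ norm for the uniform probability measure. Thus $\|\cdot\|_2\le\|\cdot\|_\infty$.

### Previous results

Stefanov [19] proved logarithmic stability for this problem. Ramm [18, Theorems B and C] obtained two estimates for $\hat q$ on a ball $|\lambda|\le\lambda_0$. Both are uniform on the class $\mathcal B_C$ of potentials with $\|q\|_{L^\infty(\mathbb R^3)}+\|\nabla q\|_{L^\infty(\mathbb R^3)}\le C$:

- reconstruction from noisy data with error $O((\ln|\ln\delta|)^2/|\ln\delta|)$;
- the bound $|\hat q_1-\hat q_2|=O(N^{-1})$ when $\|A_{q_1}-A_{q_2}\|_\infty<\delta$.

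Later work gave norm estimates of the form $|\ln\delta|^{-\sigma}$. Hähner and Hohage [7] and Hohage and Weidling [8] obtained exponents $\sigma<1$. The strongest far-field estimate I know for smooth potentials is due to Isaev and Novikov [10]. For potentials bounded in $W^{k,1}$, $k>3$, they obtain every $\sigma<(k-3)/3$ in $L^\infty$, and they suggest that $(k-3)/3$ can be replaced by $k-3$. In the other direction, Isaev [9], following Mandache [16], proved an instability result that excludes $\sigma>5k/3$.

For boundary data, which are more informative, the known exponents include $k-3$ in $L^\infty$ at zero energy [17]. Under $H^m$ assumptions they include $2m/3$ in $L^2$ [11] and $2m-3$ in $H^{-m}$ [12]. Liimatainen, Salo and Trad [15] recently obtained better than logarithmic stability of low Fourier modes from boundary data when $q_1-q_2$ is analytic.

### New results

**Theorem 1 (reconstruction and stability).** There are $C,\delta_0>0$, depending only on $a,m,M$, with the following property. Let $0<\delta<\delta_0$, let $q\in\mathcal Q$, and let $A^\delta$ be any function with $\|A^\delta-A_q\|_2\le\delta$. The iteration (5.4), which uses only $A^\delta,\delta,a,m,M$, produces in $O(\ln N)$ steps a potential $q^\delta\in\mathcal Q$ such that $p=q^\delta-q$ satisfies
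$$\|p\|_{H^s}\le CN^{-\min(m-s,\,2m+2)}\qquad(s\le m),\tag{1.1}$$
$$|\hat p(\lambda)|\le C\langle\lambda\rangle^{m+2}N^{-2m-2}\qquad(\lambda\in\mathbb R^3),\tag{1.2}$$
$$\|p\|_{L^\infty}\le CN^{-(m-3/2)}\qquad\text{if }m>3/2.\tag{1.3}$$
The same bounds hold for $p=q_1-q_2$ whenever $q_1,q_2\in\mathcal Q$ and $\|A_{q_1}-A_{q_2}\|_2\le\delta$.

**Theorem 2 (sharpness).** Let $a,M>0$ and $m\ge0$ be arbitrary. For every sufficiently small $\delta$ there are radial $q_0,q_1\in\mathcal Q$ with $\|A_{q_1}-A_{q_0}\|_\infty<\delta$ such that $p=q_1-q_0$ satisfies
$$\|p\|_{H^s}\ge c_sN^{-\min(m-s,\,2m+2)}\quad(s\le m),\qquad \sup_{|\lambda|\le\lambda_0}|\hat p(\lambda)|\ge c_{\lambda_0}N^{-2m-2}\quad(\lambda_0>0).$$
The positive constants do not depend on $\delta$. If $m$ is an integer, one may also require $\|q_j\|_{C^m}\le M$.

The datum $A_{q_0}$ is admissible for both potentials in Theorem 2. Hence no method improves the order in (1.1), or the order in (1.2) on a fixed ball. Taking $m=1$ gives the following.

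**Corollary.** On Ramm's class $\mathcal B_C$, the optimal rate in both his Theorem B and his Theorem C is
$$\Big(\frac{\ln|\ln\delta|}{|\ln\delta|}\Big)^4 .$$

With only an $L^2$ or $L^\infty$ bound on $q$, the optimal power is $2$. Also, $W^{k,1}\subset H^{k-3/2}$, so (1.3) gives the rate $N^{-(k-3)}$. This proves, for real potentials, the far-field estimate suggested in [10]. I do not claim that (1.3) is optimal.

### Method and credit

We use the exponentially growing solutions of Faddeev [4] and Sylvester–Uhlmann [20]. Averaging over their parameters, and the localization in Lemma 2(a), follow ideas of Haberman and Tataru [6] and Haberman [5]. Identity (4.2) is Novikov's; see [10]. Section 5 uses a version of Faddeev's equation relating physical and complex scattering data, and a projected iteration similar to that of Alberti and Santacesaria [1].

The main new step in the upper bound is Proposition 4, a contraction estimate in $H^{-m-2}$. The lower bound uses an exact construction in place of entropy counting. Its tools are the one-dimensional transformation kernel [3], inverted in the spirit of [14], and Darboux–Crum transformations [2].

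## 2. Preliminaries

Constants $C,c>0$ depend on $a,m,M$ and on fixed indices. Fix $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $\overline B_a$. Let $L^2_a$ denote the $L^2$ functions supported in $\overline B_a$.

Put $\|f\|_{s,r}=\|\langle\xi\rangle^s\hat f\|_{L^r}$. Young's inequality and $\langle\xi+\eta\rangle\le\sqrt2\langle\xi\rangle\langle\eta\rangle$ give
$$\|fg\|_{m,4}\le C\|f\|_{m,2}\|g\|_{m,4/3},\tag{2.1}$$
$$|\widehat{fgh}(\lambda)|\le C\langle\lambda\rangle^m\|f\|_{-m,r_1}\|g\|_{m,r_2}\|h\|_{m,r_3}\quad\text{if }\tfrac1{r_1}+\tfrac1{r_2}+\tfrac1{r_3}=2.\tag{2.2}$$

Let $\Phi=e^{i|x|}/(4\pi|x|)$ and $T_qu=\Phi*(qu)$. Then
$$(I+T_q)u(\cdot,\alpha)=e^{i\alpha\cdot x},\qquad -4\pi A_q(\alpha',\alpha)=\int e^{-i\alpha'\cdot x}q(x)u(x,\alpha)\,dx.\tag{2.3}$$
We use the standard uniqueness theorem for the direct problem: $I+T_q$ is injective on $C(\overline B_a)$ for real $q\in L^2_a$. It follows from Rellich's lemma and unique continuation [13].

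**Lemma 1.** The operators $(I+T_q)^{-1}$ on $C(\overline B_a)$ are bounded uniformly for $q\in\mathcal Q$.

*Proof.* The operators $T_q$ are uniformly bounded from $C(\overline B_a)$ to $H^2(B_a)$, which embeds compactly in $C(\overline B_a)$. So each inverse exists.

If uniformity fails, there are $q_n\rightharpoonup q$ in $L^2$ and $\|u_n\|_\infty=1$ with $u_n+T_{q_n}u_n\to0$. By compactness, a subsequence of $u_n$ converges uniformly to some $u\ne0$. Then $q_nu_n\rightharpoonup qu$ in $L^2$, so $u+T_qu=0$. This contradicts injectivity. ∎

## 3. Averaged estimates for Faddeev's Green operator

Let $\tau\ge2$ and $0<|\lambda|\le\tau$. For $\kappa\in[\tau,2\tau]$ and a unit vector $e_1\perp\lambda$, set $e_2=\lambda\times e_1/|\lambda|$ and
$$\kappa_1=\big(\kappa^2+1-\tfrac14|\lambda|^2\big)^{1/2},\qquad \zeta=-\tfrac12\lambda+\kappa_1e_1+i\kappa e_2,\qquad \zeta'=-\lambda-\zeta .$$
Then $\zeta\cdot\zeta=\zeta'\cdot\zeta'=1$.

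Let $\mathbb E_\lambda$ be the uniform average over $(e_1,\kappa)$. Let $\mathbb E$ also average over the direction of $\lambda$, with $|\lambda|$ fixed. Replacing $e_1$ by $-e_1$ exchanges $\zeta$ and $\zeta'$, so every estimate for $\zeta$ also holds for $\zeta'$.

Write $\zeta=\zeta_R+i\zeta_I$. These two real vectors are orthogonal, with $|\zeta_I|=\kappa$ and $|\zeta_R|=\sqrt{\kappa^2+1}\in[\tau,3\tau]$. Under $\mathbb E$, their directions form a uniformly distributed orthonormal pair independent of $\kappa$.

Define
$$P_\zeta(\xi)=|\xi|^2+2\zeta\cdot\xi,\qquad \widehat{G_\zeta f}=\hat f/P_\zeta .$$
The symbol $P_\zeta$ vanishes on the circle $\{|\xi+\zeta_R|=|\zeta_R|,\ \zeta_I\cdot\xi=0\}$, which passes through $0$. Let $d(\xi)$ be the distance to this circle, and put
$$w=\frac1{(1+d)(\tau+d)}.$$

Let $d_1,d_2$ be the distances to the sphere and the plane defining the circle. Then
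$$d\le d_1+2d_2,\qquad d\le d_1+2|\zeta_R|,\qquad |P_\zeta|\ge\max(\tau d_1,\ d_1^2,\ 2\tau d_2).$$
Therefore
$$|P_\zeta|\ge c\,d(\tau+d).\tag{3.1}$$
Covering the circle by balls of radius $h$ shows that, for any ball $B$ of radius $R$,
$$|\{d\le h\}\cap B|\le Ch^2R\quad(0<h\le R),\qquad |\{d\le h\}|\le Ch^2(\tau+h).\tag{3.2}$$
Thus $1/P_\zeta$ has uniformly bounded $L^1$ norm on $\{d\le1\}$ and uniformly bounded $L^2$ norm on $\{d>1\}$. For $f\in L^2_a$ it follows that $\hat f/P_\zeta\in L^1$, uniformly in $\zeta$. This justifies the uses of Fubini's theorem below.

**Lemma 2.** For $f\in L^2_a$, $s\in\mathbb R$ and $1\le r\le\infty$:

(a) $\|\chi G_\zeta f\|_{s,r}\le C\|w\langle\xi\rangle^s\hat f\|_{L^r}$.

(b) $\int w^2\,d\xi\le C\tau^{-1}\ln\tau$ and $\int w^2\langle\xi\rangle^{-3/2}d\xi\le C\tau^{-2}$.

(c) $\mathbb E\|\chi G_\zeta f\|_{s,4/3}^4\le C\tau^{-4}\|f\|_{H^s}^4$.

*Proof.* (a) By (3.1) and (3.2), the integral of $1/|P_\zeta|$ over a unit ball centred at $\xi$ is at most $Cw(\xi)$. Since $d$ is 1-Lipschitz, $w(\xi)\le C\langle\xi-\eta\rangle^2w(\eta)$. Splitting into unit cubes gives, for every $K$,
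$$\int\frac{|\hat\chi(\xi-\xi')|\,|\hat\chi(\xi'-\eta)|}{|P_\zeta(\xi')|}\,d\xi'\le C_K\langle\xi-\eta\rangle^{-K}w(\eta).$$
As $f=\chi f$, we obtain $|\widehat{\chi G_\zeta f}|\le C_K\langle\cdot\rangle^{-K}*(w|\hat f|)$. Take $K>|s|+3$ and apply Young's inequality.

(b) Dyadic decomposition in $d$ and (3.2) give
$$\int w^2\le C\sum_{j\ge0}\frac1{\tau+2^j},\qquad \int_{|\xi|\le R}w^2\le C\tau^{-2}R\ln(2R)\quad(R\ge1).$$
The first bound gives the first claim. For the second claim, multiply the second bound by $R^{-3/2}$ and sum over dyadic $R$.

(c) We first show that, for fixed $\xi$ and $h\ge1$,
$$\operatorname{Prob}(d(\xi)\le h)\le Ch^2\langle\xi\rangle^{-2}.\tag{3.3}$$
Put $R=|\xi|$. We may assume that $h/R$ is small. If $R>12\tau$, then $d\ge R/2$ and the event is empty.

Suppose $R\le12\tau$. Let $\omega_1,\omega_2$ be the components of $\xi/R$ in the directions of $\zeta_R,\zeta_I$. They are two coordinates of a uniform point of $S^2$, independent of $\kappa$. The inequality $d\le h$ implies $d_1,d_2\le h$, hence
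$$\Big|\omega_1+\frac R{2\sqrt{\kappa^2+1}}\Big|\le\frac{9h}R,\qquad |\omega_2|\le\frac hR .$$
If $R\le\tau$, these conditions confine $(\omega_1,\omega_2)$ to a rectangle of area $Ch^2/R^2$. The rectangle lies in the disc of radius $3/4$, where the density of $(\omega_1,\omega_2)$ is bounded. If $\tau<R\le12\tau$, the second condition has probability $h/R$. For each fixed $\omega$, the first then has probability at most $Ch/R$ in $\kappa$. This proves (3.3).

Since $d\le|\xi|$, dyadic summation in (3.3) yields
$$\mathbb E\,w(\xi)^2\le C\tau^{-2}\langle\xi\rangle^{-2}\ln(2+|\xi|)\le C\tau^{-2}\langle\xi\rangle^{-3/2}.\tag{3.4}$$
For $g=\langle\xi\rangle^s\hat f$, Hölder's inequality with exponents $3,3,3$ gives
$$\|wg\|_{L^{4/3}}^4\le\Big(\int|g|^2\Big)\Big(\int w^2\langle\xi\rangle^{3/2}|g|^2\Big)\Big(\int w^2\langle\xi\rangle^{-3/2}\Big).$$
Bound the last factor by (b), average the middle factor by (3.4), and apply (a). ∎

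The next estimate uses cancellation in the average over $e_1$.

**Lemma 3.** Let $p\in L^2_a$ and $q\in\mathcal Q$. Put $J(\lambda)=\mathbb E_\lambda\int e^{-i\lambda\cdot x}p\,G_\zeta q\,dx$. Then
$$\int_{|\lambda|\le\tau}\langle\lambda\rangle^{-2m-4}|J(\lambda)|^2d\lambda\le C\tau^{-2}\|p\|_{H^{-m-1}}^2 .$$

*Proof.* We have
$$J(\lambda)=(2\pi)^{-3}\int\hat p(\lambda-\xi)\hat q(\xi)\mu(\lambda,\xi)\,d\xi,\qquad \mu=\mathbb E_\lambda\frac1{P_\zeta(\xi)}.$$
Let $R=|\xi|$, $\Lambda=|\lambda|$, and let $\theta$ be the angle between $\xi$ and $\lambda$. Then $P_\zeta(\xi)=b+X\cos\phi+iY\sin\phi$, where $\phi$ is uniform and
$$b=R(R-\Lambda\cos\theta),\qquad X=2\kappa_1R\sin\theta,\qquad Y=2\kappa R\sin\theta .$$
Note that $X\ge\sqrt3\,\tau R\sin\theta$ and $Y^2\ge X^2/2$. Outside a null set of parameters, the average in $\phi$ equals
$$\frac1{2\pi i}\oint_{|z|=1}\frac{dz}{\frac{X+Y}2z^2+bz+\frac{X-Y}2}.$$
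The denominator has values $X\pm b$ at $z=\pm1$, and the product of its roots lies in $(-1,1)$.

If $|b|<X$, both roots are inside the unit circle and the integral vanishes. If $|b|>X$, exactly one is inside, and the integral has modulus $(b^2-X^2+Y^2)^{-1/2}\le\sqrt2/|b|$. Hence
$$|\mu|\le\frac{\sqrt2}{R\,|R-\Lambda\cos\theta|}\ \mathbf 1\big\{|R-\Lambda\cos\theta|>\sqrt3\,\tau\sin\theta\big\}.$$

On the hemisphere $\pm\cos\theta\ge0$, put $D=|R\mp\Lambda|$. There
$$\big||R-\Lambda\cos\theta|-D\big|\le\Lambda(1-|\cos\theta|)\le\tau\sin\theta .$$
Where the indicator is nonzero, $|R-\Lambda\cos\theta|$ is therefore comparable to $D$, and $\sin\theta\le CD/\tau$. This part of the hemisphere has area at most $CD^2/\tau^2$. Thus
$$\int_{S^2}|\mu|^2\le C\tau^{-2}|\xi|^{-2},\tag{3.5}$$
whether we integrate over the direction of $\lambda$ or over that of $\xi$.

Split $J=J_1+J_2$ according to $|\xi|>\langle\lambda\rangle$ or $|\xi|\le\langle\lambda\rangle$. In the first region $\langle\lambda-\xi\rangle\le3|\xi|$, so
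$$|J_1(\lambda)|^2\le C\|p\|_{H^{-m-1}}^2\int|\xi|^{2m+2}|\hat q(\xi)|^2|\mu|^2d\xi .$$
Integrate over the direction of $\lambda$ using (3.5). Since $\langle\lambda\rangle^{-2m-4}$ is integrable, this gives the required bound for $J_1$.

In the second region $\langle\lambda-\xi\rangle\le3\langle\lambda\rangle$, and (3.5) gives $\int_{|\xi|\le\langle\lambda\rangle}|\mu|^2d\xi\le C\tau^{-2}\langle\lambda\rangle$. By Cauchy–Schwarz,
$$\langle\lambda\rangle^{-2m-4}|J_2(\lambda)|^2\le C\tau^{-2}\int\langle\lambda-\xi\rangle^{-2m-2}|\hat p(\lambda-\xi)|^2|\hat q(\xi)|^2d\xi .$$
Integration in $\lambda$ finishes the proof. ∎

## 4. The averaged scattering transform

For $q\in\mathcal Q$, let $\mathcal Kv=\chi G_\zeta(qv)$. Lemma 2(a), Hölder's inequality and (2.1) give
$$\|\mathcal Kv\|_{L^\infty}\le C\|\mathcal Kv\|_{0,1}\le C\|w\|_{L^2}\|v\|_{L^\infty(B_a)},$$
$$\|\mathcal Kv\|_{m,4/3}\le C\|w\|_{L^2}\|qv\|_{m,4}\le C\|w\|_{L^2}\|v\|_{m,4/3}.$$
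By Lemma 2(b), both operator norms are at most $1/2$ when $\tau\ge\tau_0(a,m,M)$. Assume this from now on.

The continuous function $\rho_{q,\zeta}=\sum_{j\ge1}(-\mathcal K)^j1$ satisfies $\|\rho_{q,\zeta}\|_{m,4/3}\le2\|\chi G_\zeta q\|_{m,4/3}$. By its definition and Lemma 2(c),
$$\rho_{q,\zeta}=-\chi G_\zeta\big(q(1+\rho_{q,\zeta})\big),\qquad \mathbb E\|\rho_{q,\zeta}\|_{m,4/3}^4\le C\tau^{-4}.\tag{4.1}$$
Define the scattering transform and its averaged version $S(q)$ by
$$\mathbf t_q(\zeta,\zeta')=\int e^{-i\lambda\cdot x}q(1+\rho_{q,\zeta})\,dx,\qquad \widehat{S(q)}(\lambda)=\mathbf 1_{|\lambda|\le\tau}\,\mathbb E_\lambda\mathbf t_q(\zeta,\zeta').$$

**Proposition 4.** For $q_1,q_2\in\mathcal Q$ and $p=q_1-q_2$,
$$\|S(q_1)-S(q_2)-p\|_{H^{-m-2}}\le\tfrac12\|p\|_{H^{-m-2}}+C\tau^{-2m-2}.$$

*Proof.* Write $[f]=\int e^{-i\lambda\cdot x}f\,dx$. Since $P_{\zeta'}(\lambda-\xi)=P_\zeta(\xi)$, we have the symmetry
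$$[g\,G_\zeta f]=[f\,G_{\zeta'}g]\qquad(f,g\in L^2_a).$$
Let $\rho_1=\rho_{q_1,\zeta}$ and $\rho_2=\rho_{q_2,\zeta'}$. For $f=q_1(1+\rho_1)$ and $g=q_2(1+\rho_2)$, the symmetry and (4.1) give $[g\rho_1]=[f\rho_2]$. Therefore
$$\mathbf t_{q_1}(\zeta,\zeta')-\mathbf t_{q_2}(\zeta',\zeta)=[p(1+\rho_1)(1+\rho_2)].\tag{4.2}$$
Insert (4.1) in the two linear terms and use the symmetry again. The right side becomes
$$\hat p(\lambda)-[p\,G_\zeta q_1]-[p\,G_{\zeta'}q_2]+E,$$
where
$$E=[p\rho_1\rho_2]-[(\chi G_{\zeta'}p)\,q_1\rho_1]-[(\chi G_\zeta p)\,q_2\rho_2].$$

Apply (2.2) with exponents $(2,\frac43,\frac43)$ to the first term of $E$, and with $(\frac43,2,\frac43)$ to the other two. Then Cauchy–Schwarz, (4.1), and Lemma 2(c) with $s=-m$ give
$$\mathbb E|E|^2\le C\langle\lambda\rangle^{2m}\tau^{-4}\|p\|_{H^{-m}}^2 .$$
Since $\langle\lambda\rangle^{-4}$ is integrable on $\mathbb R^3$,
$$\int_{|\lambda|\le\tau}\langle\lambda\rangle^{-2m-4}|\mathbb E_\lambda E|^2d\lambda\le C\tau^{-4}\|p\|_{H^{-m}}^2 .$$

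Now apply $\mathbb E_\lambda$ to (4.2), recalling that $(\zeta,\zeta')$ and $(\zeta',\zeta)$ have the same law. Lemma 3 controls the terms $[p\,G_\zeta q_1]$ and $[p\,G_{\zeta'}q_2]$. The frequencies $|\lambda|>\tau$ contribute at most $\tau^{-2}\|p\|_{H^{-m}}$. Thus
$$\|S(q_1)-S(q_2)-p\|_{H^{-m-2}}\le C\big(\tau^{-1}\|p\|_{H^{-m-1}}+\tau^{-2}\|p\|_{H^{-m}}\big).$$
For $j=1,2$ and $\gamma>0$, splitting at $\langle\xi\rangle=\gamma\tau$ gives
$$\tau^{-j}\|p\|_{H^{j-m-2}}\le\gamma^j\|p\|_{H^{-m-2}}+\gamma^{j-2m-2}\tau^{-2m-2}\|p\|_{H^m}.$$
Choose $\gamma$ small and use $\|p\|_{H^m}\le2M$. ∎

## 5. Reconstruction: proof of Theorem 1

### 5.1. A bilinear form determined by the data

Let $\mathcal H$ be the Hilbert space of solutions of $(\Delta+1)\varphi=0$ in $L^2(B_{4a})$. It has the orthogonal basis $e_{\ell k}=j_\ell(|x|)Y_{\ell k}(x/|x|)$, where the $Y_{\ell k}$ are orthonormal spherical harmonics. We use the classical facts
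$$\int_{S^2}e^{i\alpha\cdot x}Y_{\ell k}(\alpha)\,d\alpha=4\pi i^\ell e_{\ell k}(x),\qquad \sum_k|Y_{\ell k}|^2=\frac{2\ell+1}{4\pi},\qquad |j_\ell(r)|\le\frac{r^\ell}{(2\ell+1)!!}.$$
Also $(2\ell+1)!!\,r^{-\ell}j_\ell(r)\to1$ uniformly on bounded intervals. Hence $\|e_{\ell k}\|_{\mathcal H}\ge c(3a)^\ell/(2\ell+1)!!$.

Take $L=\lfloor N/4\rfloor$. For $\varphi=\sum c_{\ell k}e_{\ell k}$, let $\varphi_L$ be the sum over $\ell\le L$, and put
$$g_\varphi=\sum_{\ell\le L}\sum_k\frac{c_{\ell k}}{4\pi i^\ell}Y_{\ell k}.$$
Then $\varphi_L=\int e^{i\alpha\cdot x}g_\varphi(\alpha)\,d\alpha$. For $\|\varphi\|_{\mathcal H}\le1$, the facts above and Cauchy–Schwarz give
$$\|\varphi\|_{C(\overline B_a)}\le C,\qquad \|\varphi-\varphi_L\|_{C(\overline B_a)}\le C2^{-L},\qquad \|g_\varphi\|_{L^2(S^2)}\le(CL)^L .\tag{5.1}$$

Define bilinear forms on $\mathcal H$ by
$$\mathfrak a_q(\varphi,\varphi')=\int\varphi'\,q\,(I+T_q)^{-1}\varphi\,dx,$$
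$$\mathfrak a^\delta(\varphi,\varphi')=-4\pi\iint A^\delta(-\alpha',\alpha)g_\varphi(\alpha)g_{\varphi'}(\alpha')\,d\alpha\,d\alpha'.$$
By (2.3), replacing $A^\delta$ by $A_q$ in the second form gives $\mathfrak a_q(\varphi_L,\varphi'_L)$. Lemma 1 and (5.1) therefore give $\|\mathfrak a_q\|\le C$ and
$$\|\mathfrak a^\delta-\mathfrak a_q\|\le C2^{-L}+C\delta(CL)^{2L}\le Ce^{-N/6}.\tag{5.2}$$
Here we used $(CL)^{2L}=\delta^{-1/2+o(1)}$ and $\frac14\ln2>\frac16$.

### 5.2. Computing the scattering transform

Both $\Phi$ and $\Gamma_\zeta=e^{i\zeta\cdot x}\mathcal F^{-1}(1/P_\zeta)$ are fundamental solutions of $-\Delta-1$. So $H_\zeta=\Gamma_\zeta-\Phi$ solves the homogeneous equation in $\mathbb R^3$. The bounds on $1/P_\zeta$ stated after (3.2) give $\|H_\zeta\|_{L^2(B_{9a})}\le e^{C\tau}$. By interior regularity, $|H_\zeta|\le e^{C\tau}$ on $B_{8a}$.

Define operators on $\mathcal H$ by
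$$K_q\varphi(x)=\mathfrak a_q\big(\varphi,H_\zeta(x-\cdot)\big),\qquad K^\delta\varphi(x)=\mathfrak a^\delta\big(\varphi,H_\zeta(x-\cdot)\big).$$
By (5.2), $\|K^\delta-K_q\|\le e^{C\tau-N/6}$.

Let $f\in\mathcal H$. Under the substitution $\psi=(I+T_q)^{-1}\varphi$, the equation $(I+K_q)\varphi=f$ is equivalent to
$$\psi+\Gamma_\zeta*(q\psi)=f\ \text{ on }\overline B_a,\qquad \varphi=f-H_\zeta*(q\psi)\ \text{ on }B_{4a}.$$
The first equation reads $(I+\mathcal K)(e^{-i\zeta\cdot x}\psi)=e^{-i\zeta\cdot x}f$ on $\overline B_a$. It is uniquely solvable by Section 4, and so $\|(I+K_q)^{-1}\|\le e^{C\tau}$.

For $f=e^{i\zeta\cdot x}$ the solution is $\psi=e^{i\zeta\cdot x}(1+\rho_{q,\zeta})$. Hence
$$\mathbf t_q(\zeta,\zeta')=\mathfrak a_q\big((I+K_q)^{-1}e^{i\zeta\cdot x},\,e^{i\zeta'\cdot x}\big).$$

Set $\tau=c_0N$, with $c_0=c_0(a,m,M)>0$ small. For small $\delta$, a Neumann series shows that $I+K^\delta$ is invertible, with inverse bounded by $e^{C\tau}$. Define
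$$\mathbf t^\delta=\mathfrak a^\delta\big((I+K^\delta)^{-1}e^{i\zeta\cdot x},\,e^{i\zeta'\cdot x}\big),\qquad \widehat{S^\delta}(\lambda)=\mathbf 1_{|\lambda|\le\tau}\,\mathbb E_\lambda\mathbf t^\delta .$$
The form $\mathfrak a^\delta$ involves only degrees $\ell\le L$. Computing $\mathbf t^\delta$ thus amounts to solving a linear system of size $(L+1)^2$.

By (5.2) and the resolvent identity, $|\mathbf t^\delta-\mathbf t_q|\le e^{C\tau-N/6}$. This is at most $e^{-N/12}$ if $c_0$ is small enough. Consequently
$$\|S^\delta-S(q)\|_{H^{-m-2}}\le Ce^{-N/12}.\tag{5.3}$$

### 5.3. The iteration

The set $\mathcal Q$ is closed and convex in $H^{-m-2}$. The nearest-point projection $\Pi$ onto it in this Hilbert space is therefore 1-Lipschitz. Define
$$q^{(0)}=0,\qquad q^{(j+1)}=\Pi\big(q^{(j)}+S^\delta-S(q^{(j)})\big).\tag{5.4}$$
Since $\Pi q=q$, Proposition 4 and (5.3) give
$$\|q^{(j+1)}-q\|_{H^{-m-2}}\le\tfrac12\|q^{(j)}-q\|_{H^{-m-2}}+CN^{-2m-2}.$$
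Take $q^\delta=q^{(j)}$ with $j=\lceil(2m+2)\log_2N\rceil$. Then $p=q^\delta-q$ satisfies
$$\|p\|_{H^{-m-2}}\le CN^{-2m-2}.$$

This proves (1.1) for $s\le-m-2$. Interpolation with $\|p\|_{H^m}\le2M$ gives the remaining values of $s$. Pairing $p$ with $\chi e^{-i\lambda\cdot x}$ gives (1.2). For $m>3/2$, (1.3) follows from
$$\|\hat p\|_{L^1}\le C\big(N^{3/2}\|p\|_{L^2}+N^{3/2-m}\|p\|_{H^m}\big).$$
Finally, if $\|A_{q_1}-A_{q_2}\|_2\le\delta$, run the iteration with $A^\delta=A_{q_1}$. Its output approximates both potentials, which proves the last assertion of Theorem 1. ∎

## 6. Sharpness: proof of Theorem 2

We construct two radial potentials whose first $L$ partial-wave amplitudes agree exactly. Their difference has size $\varepsilon$ and oscillates at frequency about $L$.

Fix an integer $k\ge\max(m,1)$ and put $b=\frac12\min(a,1)$. In this section
$$r=|x|=e^{-t},\qquad t_1=-\ln b,\qquad I=[t_1,t_1+1].$$
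The integer $L$ is large and $\varepsilon>0$ is small. Until Step 4, constants are independent of both.

For radial $q$, the function $r^{-1/2}y(t)Y_\ell(x/r)$, with $Y_\ell$ a spherical harmonic of degree $\ell$, solves the Schrödinger equation away from $0$ exactly when
$$y''=(\nu^2+V)y,\qquad \nu=\ell+\tfrac12,\qquad V=r^2(q-1).\tag{6.1}$$

### Step 1. A function with vanishing moments

Let $\omega(t)$ be an affine function of $e^{-2t}$ mapping $I$ onto $[-1,1]$. Let $T_{L'}$ be the Chebyshev polynomial of degree $L'=L+2k+2$. Define
$$\beta(t)=e^t\omega'(t)\,(1-\omega^2)^{k+1/2}\,T_{L'}(\omega)\quad\text{on }I,\qquad \beta=0\quad\text{elsewhere}.$$
For $0\le\ell<L$, the function $(1-\omega^2)^{k+1}e^{-2\ell t}$ is a polynomial in $\omega$ of degree less than $L'$. Chebyshev orthogonality gives
$$\int\beta(t)e^{-(2\ell+1)t}dt=0\qquad(0\le\ell<L).\tag{6.2}$$
With $\omega=\cos\theta$, the last two factors of $\beta$ equal $\sin^{2k+1}\theta\,\cos L'\theta$. Their $j$th derivative in $\omega$ is $O(L^j\sin^{2k+1-2j}\theta)$ for $j\le k$. Thus $\beta\in C^k(\mathbb R)$, and
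$$\|\beta^{(j)}\|_\infty\le CL^j\ \ (j\le k),\qquad \|\beta\|_{L^2}\ge c,\qquad \sup_t\Big|\int_{-\infty}^t\beta\Big|\le\frac CL.\tag{6.3}$$
The second bound follows from the Riemann–Lebesgue lemma, and the third from integration by parts in $\theta$.

### Step 2. An exact nonlinear correction

**Lemma 5.** There is a real $Q\in C^k(\mathbb R)$, supported in $I$, with
$$\|(Q-\varepsilon\beta)^{(j)}\|_\infty\le C\varepsilon^2L^j\qquad(0\le j\le k)$$
and the following property. For $\nu=\ell+\frac12$, $0\le\ell<L$, let $y_\nu$ be the solution of $y''=(\nu^2+Q)y$ equal to $e^{-\nu t}$ to the right of $I$. Then $y_\nu$ is a nonzero multiple of $e^{-\nu t}$ to the left of $I$.

*Proof.* For any continuous $Q$ supported in $I$, the function $h=e^{\nu t}y_\nu$ solves the Volterra equation
$$h(t)=1+\int_t^\infty\Big(\int_0^{t'-t}e^{-2\nu s}ds\Big)Q(t')h(t')\,dt'.$$
For $t\le t_1$, this gives $h'(t)=-e^{2\nu t}F(\nu)$, where $F(\nu)=\int e^{-2\nu t}Qh\,dt$. It suffices to arrange that $F(\nu)=0$.

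Iterating the equation gives $h(t)=1+\sum_{n\ge1}\int_0^\infty e^{-2\nu s}K_n(t,s)\,ds$, where
$$K_1(t,s)=\int_{t+s}^\infty Q,\qquad K_{n+1}(t,s)=\int_0^s\int_{t+s-s'}^\infty Q(t')K_n(t',s')\,dt'\,ds'.$$
By induction, $|K_n|\le\|Q\|_\infty^ns^{n-1}/(n-1)!$, and $K_n=0$ when $t+s\ge t_1+1$. Hence
$$F(\nu)=\int e^{-2\nu t}\Big(Q+\sum_{n\ge2}D_n(Q)\Big)dt,\qquad D_n(Q)(t)=\int_0^\infty Q(t-s)K_{n-1}(t-s,s)\,ds .$$

Replace the $n$ occurrences of $Q$ in $D_n$ by independent functions $Q_1,\dots,Q_n$ supported in $I$. The result is an $n$-linear map whose values are supported in $I$, with
$$\|D_n(Q_1,\dots,Q_n)\|_\infty\le\prod_i\|Q_i\|_\infty .$$
Its defining formula commutes with simultaneous translation of the $Q_i$. Its derivatives therefore obey Leibniz's rule.

On the Banach space of real $C^k(\mathbb R)$ functions supported in $I$, use the norm
$$\|Q\|_*=\sum_{j=0}^k\frac{\|Q^{(j)}\|_\infty}{j!\,L^j}.$$
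Leibniz's rule gives $\|D_n(Q_1,\dots,Q_n)\|_*\le\prod_i\|Q_i\|_*$, and (6.3) gives $\|\beta\|_*\le C$. For small $\varepsilon$, uniformly in $L$, the map
$$Q\mapsto\varepsilon\beta-\sum_{n\ge2}D_n(Q)$$
is therefore a contraction of the ball of radius $2\varepsilon\|\beta\|_*$. Its fixed point satisfies $\|Q-\varepsilon\beta\|_*\le C\varepsilon^2$ and $F(\nu)=\varepsilon\int e^{-2\nu t}\beta\,dt$. Now apply (6.2). ∎

### Step 3. Transfer to a small background potential

In (6.1), $V=0$ corresponds to $q=1$. To treat arbitrarily small $M$, we change the background by Darboux transformations.

Suppose that $f''=(j^2+V)f$ and that $f$ has no zeros. Put $\sigma=f'/f$. Direct differentiation shows that if $y''=(\nu^2+V)y$, then $\tilde y''=(\nu^2+\tilde V)\tilde y$, where
$$\tilde y=y'-\sigma y,\qquad \tilde y'=(\nu^2-j^2)y-\sigma\tilde y,\qquad \tilde V=-V+2\sigma^2-2j^2.\tag{6.4}$$

Fix an integer $n\ge1$ and define $t_0$ by $e^{-2t_0}=4n(n+1)$. For $1\le j\le n$, let $\phi_j$ solve $\phi_j''=(j^2+Q)\phi_j$ and agree for $t\le t_1$ with
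$$\phi_j^0=e^{j(t-t_0)}-(-1)^je^{-j(t-t_0)}.$$
Starting from $Q$, apply (6.4) $n$ times. At step $j$, take $f=f_j$ to be the image of $\phi_j$ under the previous steps, and write $\sigma_j=f_j'/f_j$. Call the final potential $V$. We check below that no $f_j$ vanishes. A superscript $0$ refers to the same construction with $Q=0$.

*The unperturbed construction.* By induction, $f_j^0$ is a nonzero multiple of $\cosh^j(t-t_0)$, and the potential after step $j$ is $-j(j+1)\operatorname{sech}^2(t-t_0)$. Indeed, each step reverses parity about $t_0$, so $f_j^0$ is even about $t_0$. It is nonzero because it is asymptotic to $(j-1)!\,e^{j(t-t_0)}$ at $+\infty$. The even function $\cosh^j(t-t_0)$ solves the same equation, so the two are proportional.

Thus
$$V^0=-r^2\Big(1+\frac{r^2}{4n(n+1)}\Big)^{-2}.$$
Take a real radial $\chi_0\in C_c^\infty(B_a)$ equal to $1$ on $B_{3b/2}$, and put
$$q_0=\chi_0\,(1+r^{-2}V^0).$$
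As $n\to\infty$, $q_0\to0$ with all derivatives. Fix $n$ so large that $|q_0|\le\frac12$ and both $\|q_0\|_{H^m}$ and $\|q_0\|_{C^k}$ are at most $M/2$.

*The perturbed construction.* Put $z=(e^{-jt}\phi_j,\ e^{-jt}\phi_j')_{j\le n}$. The first two formulas of (6.4) are linear in $(y,y')$, so each $\sigma_j$ is a fixed rational function of $z$. The third formula gives
$$V=(-1)^nQ+\mathcal R(z),\qquad \mathcal R=2\sum_{j=1}^n(-1)^{n-j}(\sigma_j^2-j^2).\tag{6.5}$$
The only divisions in this recursion are by the quantities $e^{-jt}f_j$. For $Q=0$ these are bounded away from zero on $[t_1,\infty]$. Hence $\mathcal R$ is smooth near the compact curve $z^0([t_1,\infty])$. We compare $z$ with $z^0$ in three regions.

*To the left of $I$*, we have $z=z^0$.

*On $I$*, the difference $\eta=\phi_j-\phi_j^0$ solves $\eta''-j^2\eta=Q\phi_j$ with zero data at $t_1$. Gronwall's inequality gives $\eta,\eta'=O(\varepsilon)$. Differentiating the equation then gives $\|z-z^0\|_{C^i(I)}\le C\varepsilon L^i$ for $i\le k$. Moreover $Q\phi_j=\varepsilon\beta\phi_j^0+O(\varepsilon^2)$. Integrating by parts in Duhamel's formula and using the last bound of (6.3), we get
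$$\|z-z^0\|_{L^\infty(I)}\le C(\varepsilon/L+\varepsilon^2).\tag{6.6}$$

*To the right of $I$*, we have $\phi_j=c_je^{jt}+c_j'e^{-jt}$, with coefficients within $O(\varepsilon)$ of their unperturbed values. So $z$ is a polynomial in $r^2$ whose coefficients are within $O(\varepsilon)$ of those of $z^0$.

For small $\varepsilon$ it follows that no $f_j$ vanishes. To the right of $I$, $V-V^0$ is a smooth function of $r^2$ up to $r=0$, and each of its derivatives is $O(\varepsilon)$. At $r=0$ we have $z=(c_j,jc_j)_j$. For this value, (6.4) gives $\sigma_j=j$ for every $j$, so $V=0$ there.

We may therefore define
$$p=r^{-2}(V-V^0),\qquad q_1=q_0+p .$$
The function $p$ is real, radial, of class $C^k(\mathbb R^3)$, and supported in $\overline B_b$. For small $\varepsilon$ and large $L$ it satisfies
$$\|p\|_{C^i}\le C\varepsilon L^i\quad(0\le i\le k),\qquad \|p\|_{L^2}\ge c\varepsilon .\tag{6.7}$$
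The lower bound follows from (6.5), (6.6) and $\|Q\|_{L^2}\ge c\varepsilon$.

### Step 4. The amplitudes are close

Choose $L=\lceil2N\rceil$ and $\varepsilon=\varepsilon_0L^{-m}$, with $\varepsilon_0>0$ small and fixed. By (6.7) and interpolation, $\|p\|_{H^m}\le C\varepsilon_0$. Hence $q_1\in\mathcal Q$ and $|q_1|\le1$. For integer $m$ we also have $\|q_1\|_{C^m}\le M$.

Let $\ell<L$ and $\nu=\ell+\frac12$. Near $r=0$, the $n$-fold transform of $y_\nu$ is $r^\nu$ times a smooth function of $r^2$. The value of this function at $0$ is $\prod_j(-\nu-j)\ne0$. By (6.1), the transform gives the regular solution of angular momentum $\ell$ for $q_1$ in $B_{3b/2}$. In the same way, the unperturbed transform of $e^{-\nu t}$ gives the regular solution for $q_0$.

For $t\le t_1$ the two transformations coincide, and $y_\nu$ is a multiple of $e^{-\nu t}$ by Lemma 5. So the two regular solutions are proportional for $b\le r\le3b/2$. By ODE uniqueness they are proportional for all $r\ge b$. Therefore $A_{q_1}$ and $A_{q_0}$ have the same partial waves of degree $\ell<L$.

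The component of $e^{-i\alpha'\cdot x}$ of degree $\ell$ in $\alpha'$ has modulus at most $(2\ell+1)|j_\ell(|x|)|\le a^\ell/\ell!$ on $B_a$. By (2.3) and Lemma 1,
$$\|A_{q_1}-A_{q_0}\|_\infty\le C\sum_{\ell\ge L}\frac{a^\ell}{\ell!}\le C\frac{a^L}{L!}=\delta^{2+o(1)}<\delta .$$
In particular, Theorem 1 applies to $p$.

### Step 5. The lower bound $N^{s-m}$

By (6.7), $\|p\|_{L^2}\ge cN^{-m}$ and $\|p\|_{H^1}\le CN^{1-m}$. By Theorem 1, $\|p\|_{H^{-1}}\le CN^{-m-1}$. Interpolate $L^2$ between $H^s$ and $H^1$ if $s<0$, and between $H^{-1}$ and $H^s$ if $s>0$. In both cases
$$\|p\|_{H^s}\ge c_sN^{s-m}\qquad(s\le m).\tag{6.8}$$

### Step 6. The lower bound $N^{-2m-2}$

Let $u_0$ be the regular radial solution for $q_0$ with $u_0(0)=1$. It is real, smooth and independent of $\delta$. It has no zero in $\overline B_b$, because $|q_0-1|\le2$ and the first Dirichlet eigenvalue of a ball of radius at most $1$ is at least $\pi^2$.

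By Step 4, the regular radial solution $u_1$ for $q_1$ can be normalized so that $v=u_1-u_0$ is supported in $\overline B_b$. Then
$$(-\Delta-1+q_0)v=-pu_1,\qquad (-\Delta-1+q_1)v=-pu_0 .$$
Testing the first equation with $u_0$ gives $\int pu_0u_1=0$. Testing the second with $v$ and using Poincaré's inequality gives
$$\int pu_0^2=-\int pu_0v=\int\big(|\nabla v|^2+(q_1-1)v^2\big)\ge c\|v\|_{H^1}^2\ge c\|pu_0\|_{H^{-1}}^2 .$$
By (6.7),
$$\|pu_0\|_{H^{-1}}\ge c\,\frac{\|pu_0\|_{L^2}^2}{\|pu_0\|_{H^1}}\ge c\,\frac\varepsilon L .$$
Thus the fixed test function $\Psi=\chi u_0^2\in C_c^\infty$ satisfies
$$\int p\Psi\ge c_1N^{-2m-2}.\tag{6.9}$$
By duality, $\|p\|_{H^s}\ge c_sN^{-2m-2}$ for every $s$. Together with (6.8), this proves the first inequality of Theorem 2.

For the second inequality, consider the closed span in $H^{m+2}$ of the functions $\chi e^{-i\lambda\cdot x}$, $|\lambda|\le\lambda_0$. Differentiating at $\lambda=0$ shows that it contains $\chi$ times every polynomial. Polynomials approximate $u_0^2$ with any fixed number of derivatives on $\operatorname{supp}\chi$, so the span contains $\Psi$.

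By Theorem 1, $\|p\|_{H^{-m-2}}\le CN^{-2m-2}$. We can therefore choose finitely many numbers $\gamma_j$ and points $|\lambda_j|\le\lambda_0$, independent of $\delta$, such that
$$\Big|\int p\Psi-\sum_j\gamma_j\hat p(\lambda_j)\Big|\le\tfrac12c_1N^{-2m-2}.$$
By (6.9), $\max_j|\hat p(\lambda_j)|\ge c_{\lambda_0}N^{-2m-2}$. This completes the proof of Theorem 2. ∎

## References

1. G. S. Alberti, M. Santacesaria, Calderón's inverse problem with a finite number of measurements, *Forum Math. Sigma* 7 (2019), e35.
2. M. M. Crum, Associated Sturm–Liouville systems, *Quart. J. Math.* 6 (1955), 121–127.
3. P. Deift, E. Trubowitz, Inverse scattering on the line, *Comm. Pure Appl. Math.* 32 (1979), 121–251.
4. L. D. Faddeev, Growing solutions of the Schrödinger equation, *Dokl. Akad. Nauk SSSR* 165 (1965), 514–517.
5. B. Haberman, Uniqueness in Calderón's problem for conductivities with unbounded gradient, *Comm. Math. Phys.* 340 (2015), 639–659.
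6. B. Haberman, D. Tataru, Uniqueness in Calderón's problem with Lipschitz conductivities, *Duke Math. J.* 162 (2013), 497–516.
7. P. Hähner, T. Hohage, New stability estimates for the inverse acoustic inhomogeneous medium problem and applications, *SIAM J. Math. Anal.* 33 (2001), 670–685.
8. T. Hohage, F. Weidling, Verification of a variational source condition for acoustic inverse medium scattering problems, *Inverse Problems* 31 (2015), 075006.
9. M. I. Isaev, Exponential instability in the inverse scattering problem on the energy interval, arXiv:1012.5526.
10. M. I. Isaev, R. G. Novikov, New global stability estimates for monochromatic inverse acoustic scattering, *SIAM J. Math. Anal.* 45 (2013), 1495–1504.
11. M. I. Isaev, R. G. Novikov, Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem, arXiv:1404.0342.
12. V. Isakov, S. Nagayasu, G. Uhlmann, J.-N. Wang, Increasing stability of the inverse boundary value problem for the Schrödinger equation, *Contemp. Math.* 615 (2014), 131–141.
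13. D. Jerison, C. E. Kenig, Unique continuation and absence of positive eigenvalues for Schrödinger operators, *Ann. of Math.* 121 (1985), 463–494.
14. E. Korotyaev, Inverse resonance scattering on the real line, *Inverse Problems* 21 (2005), 325–341.
15. T. Liimatainen, M. Salo, W. Trad, Improved stability of low Fourier modes in inverse problems for potentials, arXiv:2608.20673.
16. N. Mandache, Exponential instability in an inverse problem for the Schrödinger equation, *Inverse Problems* 17 (2001), 1435–1444.
17. R. G. Novikov, New global stability estimates for the Gel'fand–Calderón inverse problem, arXiv:1002.0153.
18. A. G. Ramm, Stability estimates in inverse scattering, *Acta Appl. Math.* 28 (1992), 1–42; arXiv:math-ph/9911039.
19. P. Stefanov, Stability of the inverse problem in potential scattering at fixed energy, *Ann. Inst. Fourier* 40 (1990), 867–884.
20. J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987), 153–169.
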